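# A counting proof of the Durand–Host–Skau theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand, Host and Skau proved that the Bratteli–Vershik systems of stationary, properly ordered diagrams are exactly the substitution minimal systems and the stationary odometers, and that the correspondence is effective. We give a short self-contained proof. The recognizability theorem and the periodicity algorithm used in the original are both replaced by one elementary count: a non-injective letter-to-letter map onto an infinite minimal subshift loses at least $n$ words of length $n$.

## 1. Introduction

A *substitution* is a map $\sigma:A\to A^+$, where $A$ is a finite alphabet. Maps from letters to words are extended to words and two-sided sequences by concatenation. We call $\sigma$

- *primitive* if, for some $s\ge1$, every $\sigma^s(a)$ contains every letter, and $|\sigma^m(a)|\to\infty$;
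- *proper* if, for some $m\ge1$, the words $\sigma^m(a)$ have a common first letter and a common last letter.

Let $\mathcal L(\sigma)$ be the set of factors of the words $\sigma^m(a)$. Let $X_\sigma\subset A^{\mathbb Z}$ be the set of sequences whose factors all lie in $\mathcal L(\sigma)$, with the shift $S$. If $\sigma$ is primitive and $X_\sigma$ is infinite, then $\sigma$ is *aperiodic* and $X_\sigma$ is a *substitution minimal system*.

The *stationary odometer* with base $(c,d,d,\dots)$, where $c\ge1$ and $d\ge2$, is addition of $1$ on $\varprojlim \mathbb Z/cd^{k}\mathbb Z$. Isomorphism means topological conjugacy. Diagrams are recalled in §3 and §4. As in [DHS], their path spaces are assumed infinite.

**Theorem** ([DHS, Theorem 1]). *Up to isomorphism, the family of Bratteli–Vershik systems of stationary, properly ordered Bratteli diagrams is the disjoint union of the substitution minimal systems and the stationary odometers. Moreover, explicit algorithms do the following.*

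**(A)** *Given such a diagram, decide which case holds, and produce a primitive aperiodic substitution or an odometer base defining an isomorphic system.*

**(B)** *Given a primitive aperiodic substitution or a stationary odometer base, produce such a diagram defining an isomorphic system.*

**(C)** *Given a primitive aperiodic substitution, compute its dimension group, with order and order unit, as a stationary direct limit.*

### Previous proofs

Forrest [Fo] proved the main part of the classification, mostly by existence arguments. The effective version is due to Durand, Host and Skau [DHS], and [DP] gives a textbook account. The hard step is to show that a path in the diagram is determined by the first edges of its iterates. In [DHS] this step is quoted from Mossé's recognizability theorem [Mo1, Mo2]. The decision in (A) is quoted from Pansiot [Pa] and Harju–Linna [HL].

Two other routes to the hard step have since been developed.

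1. The simplest earlier proof of recognizability that I know is that of Béal, Perrin, Restivo and Steiner [BPRS], building on [BPR]. It factors morphisms through smaller and smaller alphabets. It rests on the theorem of Karhumäki, Maňuch and Plandowski [KMP] that elementary morphisms are recognizable at aperiodic points. The proof of that theorem in [BPR] uses an inductive defect lemma of Linna and a separate analysis of marked morphisms.

2. Downarowicz and Maass [DM] proved that a Bratteli–Vershik system of finite rank is expansive or an odometer; see also Høynes [Hø], and [BKM] for stationary diagrams. The proof separates pairs of points with and without common cuts. One case needs a rank-reducing modification of the diagram, and the other an "infection lemma".

Both routes prove results more general than are needed here.

### What is new

The new ingredient is Lemma 1, a relative form of the Morse–Hedlund inequality, which I have not seen elsewhere. It is used as follows. Code orbits by their first $k$ edges. If the codings are aperiodic and the first one loses information, then the $k$-th has more than $kn$ words of length $n$. But when $n$ is the height of the shortest tower at level $k$, it has at most $Cn$ such words, with $C$ independent of $k$. This is impossible for $k>C$.

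The same count gives the decision procedure in (A). We use no recognizability theorem, defect theorem, bound on repetitions, Perron–Frobenius theory or Bratteli–Vershik model theorem. Mossé's theorem and a much smaller bound in [DHS, Theorem 3] are by-products (§6).

The remaining ideas are known, and we prove them in the form needed. The principle that failure at one level means failure at all levels appears in [BKM, BPRS]. The return-word construction is from [Du, DHS]. The splitting of letters follows Forrest and Rauzy (see [DHS, §6]). The computation of dimension groups is that of [HPS].

### Standard facts

We use only two background facts.

- If $\sigma$ is primitive, then $X_\sigma$ is a minimal subshift with language $\mathcal L(\sigma)$. It is mapped into itself by $\sigma$, and is unchanged when $\sigma$ is replaced by a power [Qu].
- The Vershik map of a properly ordered diagram is a minimal homeomorphism [HPS].

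For a subshift $Z$, let $\mathcal L_n(Z)$ be its set of words of length $n$, and put $p_Z(n)=|\mathcal L_n(Z)|$. We recall the observation of Morse and Hedlund [MH]:

$$p_Z(n)\le n\ \text{ for some } n\quad\Longrightarrow\quad Z\text{ is finite.}\tag{MH}$$

Indeed $p_Z(0)=1$, so $p_Z(j)=p_Z(j+1)$ for some $j<n$. Each word of length $j$ then has a unique extension on each side, and so determines a whole sequence.

The words of $\mathcal L(\sigma)$ of length at most $n$ are computable. Start with the letters. Keep adding the factors of length at most $n$ of $\sigma(w)$, for words $w$ already found, until nothing new appears.

## 2. The counting lemma

**Lemma 1.** *Let $q:Y\to Z$ be a surjective letter-to-letter map of subshifts, with $Z$ minimal. If $q$ is not injective and $p_Z(n)\ge n$, then*
$$p_Y(n)\ge p_Z(n)+n.$$

*Proof.* Suppose that $p_Y(n)<p_Z(n)+n$ and $q(y)=q(y')$. We show that $y=y'$.

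Since $p_Y(n)<2p_Z(n)$, some word of $\mathcal L_n(Z)$ has only one preimage in $\mathcal L_n(Y)$. By minimality this word occurs in $q(y)$. So $y$ and $y'$ agree on some interval $[b-n,b)$.

For $0\le i\le n$, let $N_i$ be the number of distinct pairs
$$\bigl(q(w),\ w_1\cdots w_i\bigr),\qquad w=w_1\cdots w_n\in\mathcal L_n(Y).$$
Then $p_Z(n)=N_0\le N_1\le\dots\le N_n=p_Y(n)$, so $N_i=N_{i+1}$ for some $i<n$. For this $i$, the image $q(w)$ and the first $i$ letters of $w$ determine the next letter of $w$.

Apply this to the words of $y$ and $y'$ on $[b-i,\,b-i+n)$. It gives $y_b=y'_b$. By induction, $y$ and $y'$ agree on $[b-n,\infty)$. The same argument with suffixes extends the agreement to the left. ∎

## 3. The tower subshifts

A stationary ordered Bratteli diagram is specified by a substitution $\tau$ on an alphabet $V$ and a vector $h$ of positive integers indexed by $V$. The diagram $B(\tau,h)$ has a root, and a copy of $V$ at each level $k\ge1$. There are $h(v)$ ordered edges from the root to $v$ at level $1$. The edges into $v$ at level $k+1$ come, in order, from the letters of $\tau(v)$ at level $k$. In this section $\tau$ is any primitive substitution.

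Let $P_k$ be the set of paths from the root to level $k$, regarded as an alphabet. Two paths with the same endpoint are compared at the last edge where they differ. The *tower word* $\psi_k(v)\in P_k^+$ lists the paths ending at $v$ in increasing order. Let $q_k:P_{k+1}\to P_k$ delete the last edge. By the definition of the order,
$$q_k\psi_{k+1}=\psi_k\tau.\tag{1}$$

Define
$$Y_k=\{S^i\psi_k(z): z\in X_\tau,\ 0\le i<|\psi_k(z_0)|\}.\tag{2}$$
Each letter of $P_k$ occurs exactly once in exactly one tower word. Hence a point of $Y_k$ determines the pair $(z,i)$ in (2). Thus $Y_k$ is a tower over the minimal system $X_\tau$, and is itself a minimal subshift. By (1), $q_k$ maps $Y_{k+1}$ into $Y_k$, and by minimality it is onto.

**Lemma 2.** *Either all the maps $q_k:Y_{k+1}\to Y_k$ are injective, or none is.*

*Proof.* Fix $z\in X_\tau$. A point $S^i\psi_{k+1}(z')$, written as in (2), has image $S^i\psi_k(\tau(z'))$. By uniqueness in (2), this image equals $\psi_k(z)$ exactly when there is a $j$ with
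$$z=S^j\tau(z'),\qquad 0\le j<|\tau(z'_0)|,\tag{3}$$
and $i$ is the length of the $\psi_k$-image of the first $j$ letters of $\tau(z'_0)$.

So the preimages of $\psi_k(z)$ correspond bijectively to the pairs $(z',j)$ with $z'\in X_\tau$ that satisfy (3). Their number does not depend on $k$. Every point of $Y_k$ is a shift of some $\psi_k(z)$, and the lemma follows. ∎

Choose $s\ge1$ such that every $\tau^s(v)$ contains every letter, and put
$$D=\max_v|\tau^s(v)|,\qquad \kappa=s+D|V|^2,\qquad n=\min_v|\psi_\kappa(v)|.$$

**Proposition 3.**

(a) *If $p_{Y_1}(n)>n$, then every $q_k:Y_{k+1}\to Y_k$ is an isomorphism.*

(b) *If $p_{Y_1}(n)\le n$, there are integers $c\ge1$ and $d\ge2$ such that each $Y_k$ is a single orbit of $cd^{k-1}$ points.*

*One can decide which case holds, and compute $c$ and $d$ in case* (b).

*Proof.* (a) By (1), $|\psi_\kappa(v)|=|\psi_{\kappa-s}(\tau^s(v))|$. For every $v$ this lies between $|P_{\kappa-s}|$ and $D|P_{\kappa-s}|$. So every tower word at level $\kappa$ has length at most $Dn$, and $|P_\kappa|\le D|V|n$.

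A word of length $n$ in $Y_\kappa$ meets at most two consecutive tower words. It is therefore determined by its first letter and the vertex naming the next tower word. Hence
$$p_{Y_\kappa}(n)\le |P_\kappa|\,|V|\le D|V|^2n<\kappa n.$$

If no $q_k$ were injective, Lemma 1 and induction would give $p_{Y_k}(n)>kn$ for every $k$, a contradiction. By Lemma 2, all the $q_k$ are injective.

(b) By (MH), $Y_1$ is finite, and hence so is $X_\tau$. Thus $X_\tau$ is the orbit of a periodic sequence $\cdots uuu\cdots$ with least period $|u|$. By (2), $Y_k$ is a single orbit of $|\psi_k(u)|$ points.

The sequence $\cdots\tau(u)\tau(u)\cdots$ lies in $X_\tau$, so it is a shift of $\cdots uuu\cdots$. Hence $\tau(u)$ is a cyclic rotation of $u^d$ for some integer $d$. By (1),
$$|\psi_{k+1}(u)|=|\psi_k(\tau(u))|=d\,|\psi_k(u)|.$$
These lengths tend to infinity, so $d\ge2$. Take $c=|\psi_1(u)|$.

Finally, $\mathcal L_n(Y_1)$ consists of the length-$n$ factors of the words $\psi_1(w)$ with $w\in\mathcal L_n(X_\tau)$. So $p_{Y_1}(n)$ is computable. In case (b), find $j\ge1$ with $p_{X_\tau}(j)=p_{X_\tau}(j+1)$. Extend a word of length $j$, one forced letter at a time, until it recurs. This yields $u$, and so $c$ and $d=|\tau(u)|/|u|$. ∎

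## 4. The Vershik map

An ordered diagram is *simple* if each level is fully connected by paths to some later level. It is *properly ordered* if, in addition, it has exactly one infinite path $x_{\min}$ of minimal edges and exactly one infinite path $x_{\max}$ of maximal edges.

The *Vershik map* $T$ then acts on the space $X$ of infinite paths from the root. Write $x|_k\in P_k$ for the first $k$ edges of $x$. If some $x|_k$ is not last in its tower word, $T$ replaces it by the next letter of that word and keeps the remaining edges. Also $Tx_{\max}=x_{\min}$. Note that if $x|_k$ is last in its tower word, then $(Tx)|_k$ is first in its tower word.

**Lemma 4.** *The diagram $B(\tau,h)$ is properly ordered with infinite path space if and only if $\tau$ is primitive and proper. In that case $(X,T)\cong\varprojlim(Y_k,q_k)$.*

*Proof.* Paths from $w$ at level $k$ to $v$ at level $k+m$ correspond to occurrences of $w$ in $\tau^m(v)$. So the diagram is simple with infinite path space exactly when $\tau$ is primitive.

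Let $f(v)$ be the first letter of $\tau(v)$. Minimal infinite paths correspond to sequences $(v_k)$ with $v_k=f(v_{k+1})$. These correspond to the points of $\bigcap_m f^m(V)$, a set which $f$ permutes. So the minimal path is unique exactly when some $f^m$ is constant. The same holds for maximal paths and last letters. This proves the first claim.

Define the continuous map $\pi_k(x)=\bigl((T^ix)|_k\bigr)_{i\in\mathbb Z}$. Then $\pi_kT=S\pi_k$ and $q_k\pi_{k+1}=\pi_k$. If $x_{\min}$ passes through $v$ at level $k+m$, then by (1) the right half of $\pi_k(x_{\min})$ begins with $\psi_k\tau^m(v)$. These are arbitrarily long words of $Y_k$. The forward orbit of $x_{\min}$ is dense, so $\pi_k(X)\subset Y_k$, with equality by minimality.

The map $(\pi_k)_k:X\to\varprojlim Y_k$ is onto by compactness. It is injective because $\pi_k(x)_0=x|_k$. ∎

## 5. Proof of the Theorem

### (A) From diagrams to substitutions and odometers

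Let $B(\tau,h)$ be properly ordered, and apply Lemma 4 and Proposition 3.

In case (b), identify $Y_k$ with $\mathbb Z/cd^{k-1}\mathbb Z$ by $S^i\pi_k(x_{\min})\mapsto i$. The maps $q_k$ become the reduction maps. So $X$ is the odometer with base $(c,d,d,\dots)$.

In case (a), $X\cong Y_1$. In particular $Y_1$ is infinite, and it remains to find a substitution generating it. Choose $t\ge1$ with $|\tau^t(v)|\ge h(v)$ for all $v$. Split $\tau^t(v)$ into $h(v)$ nonempty words, and assign them in order to the $h(v)$ letters of $\psi_1(v)$. This defines $\beta:P_1\to V^+$ with $\beta\psi_1=\tau^t$.

The substitution $\zeta=\psi_1\beta$ on $P_1$ satisfies
$$\zeta^{m+1}=\psi_1\tau^{tm}\beta,$$
so it is primitive. Each $\beta(e)$ lies in $\mathcal L(\tau)$, so each $\zeta^{m+1}(e)$ is a word of $Y_1$. Thus $X_\zeta\subset Y_1$, and by minimality $X_\zeta=Y_1\cong X$.

### (B) From substitutions and odometers to diagrams

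For the base $(c,d,d,\dots)$, take $V=\{v\}$, $\tau(v)=v^d$ and $h(v)=c$. Then $Y_k$ is an orbit of $cd^{k-1}$ points, and $X$ is the required odometer.

Now let $\sigma$ be a primitive aperiodic substitution on $A$. The map
$$ab\longmapsto(\text{last letter of }\sigma(a))\,(\text{first letter of }\sigma(b))$$
sends the finite set $\mathcal L_2(X_\sigma)$ into itself, so it has a periodic point $r\ell$. Replacing $\sigma$ by a power, we may assume that $\sigma(r)$ ends with $r$ and $\sigma(\ell)$ begins with $\ell$.

Let $V$ be the set of *return words*: the words $w$ that begin with $\ell$, end with $r$, do not contain $r\ell$, and satisfy $rw\ell\in\mathcal L(\sigma)$. By minimality we can find $N$ such that every word of $\mathcal L_N(X_\sigma)$ contains $r\ell$. Return words are shorter than $N$, so $V$ is finite and computable. Regard $V$ as an alphabet, and let $\varphi:V\to A^+$ spell out each return word.

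To *cut* a word or sequence is to split it in the middle of every occurrence of $r\ell$. Cutting a concatenation of return words recovers exactly those return words.

For $w\in V$, the word $\sigma(w)$ begins with $\ell$ and ends with $r$. Also $r\sigma(w)\ell\in\mathcal L(\sigma)$, since it is a factor of $\sigma(rw\ell)$. So cutting $\sigma(w)$ gives a list of return words, which we call $\tau(w)\in V^+$. Then $\varphi\tau=\sigma\varphi$, and hence $\tau^m(w)$ is the list obtained by cutting $\sigma^m(w)$. In particular $|\tau^m(w)|\to\infty$.

The word $\sigma^m(w)$ begins with $\sigma^m(\ell)$ and ends with $\sigma^m(r)$. For large $m$, both of these contain $rv\ell$ for every $v\in V$. Then $\tau^m(w)$ contains every letter of $V$, and its first and last letters do not depend on $w$. So $\tau$ is primitive and proper.

Put $h(w)=|\varphi(w)|$. By Lemma 4, $B(\tau,h)$ is properly ordered. Let $\theta:P_1\to A$ send the $i$-th edge into $w$ to the $i$-th letter of $\varphi(w)$. On $Y_1$ this gives
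$$\theta\bigl(S^i\psi_1(z)\bigr)=S^i\varphi(z).$$
This sequence lies in $X_\sigma$ because $\varphi\tau^m=\sigma^m\varphi$. Cutting it recovers $(z,i)$. So $\theta:Y_1\to X_\sigma$ is injective, and it is onto by minimality.

In particular $Y_1$ is infinite, so case (a) of Proposition 3 holds. By Lemma 4,
$$X\cong Y_1\cong X_\sigma.$$

### The union is disjoint

A continuous map from an odometer to a finite alphabet factors through one of the finite cyclic quotients. So every subshift that is a factor of an odometer is finite.

### (C) The dimension group

The dimension group of $(X,T)$ is
$$K^0(X,T)=C(X,\mathbb Z)\big/\{g\circ T-g: g\in C(X,\mathbb Z)\}.$$
Its positive cone consists of the classes of nonnegative functions, and its unit is the class of $1$.

Given $\sigma$, construct $(\tau,h)$ as in (B). Let $M_{vw}$ be the number of occurrences of $w$ in $\tau(v)$, and put
$$G=\varinjlim\bigl(\mathbb Z^V\xrightarrow{M}\mathbb Z^V\xrightarrow{M}\cdots\bigr).$$
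The positive cone of $G$ consists of the classes of nonnegative vectors. Its unit is the class of $h$ in the first copy of $\mathbb Z^V$. We show that $K^0(X,T)\cong G$ as ordered groups with unit.

A function $f\in C(X,\mathbb Z)$ depends only on $x|_k$ once $k$ is large. For such $k$, let $f_k(v)$ be the sum of $f$ over the letters of $\psi_k(v)$. By (1), $f_{k+1}=Mf_k$. So sending $f$ to the class of $f_k$ in the $k$-th copy of $\mathbb Z^V$ defines a homomorphism $C(X,\mathbb Z)\to G$. It is onto, maps the nonnegative functions onto the positive cone, and sends $1$ to the unit. It remains to identify its kernel.

Suppose $f_k=0$. Let $g(x)$ be the sum of $f$ over the letters preceding $x|_k$ in its tower word. Then $f=g\circ T-g$.

Conversely, suppose $f=g\circ T-g$. The compact sets $\{x: x|_k\text{ is first in its tower word}\}$ decrease to $\{x_{\min}\}$. So $g$ is constant on this set for large $k$. The sum of $f$ along each tower then telescopes to $0$, that is, $f_k=0$.

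This completes the proof of the Theorem. ∎

## 6. Two by-products

**Corollary 5** (Mossé's theorem). *If $\tau$ is primitive and aperiodic, every $z\in X_\tau$ can be written in exactly one way as $S^j\tau(z')$ with $z'\in X_\tau$ and $0\le j<|\tau(z'_0)|$.*

*Proof.* Section 3 did not assume that $\tau$ is proper. For any $h$, the subshift $Y_1$ is infinite, so $q_1$ is bijective by Proposition 3. By the proof of Lemma 2, (3) has exactly one solution. ∎

A minimal subshift is *linearly recurrent with constant $K$* if successive occurrences of each word $w$ are at most $K|w|$ apart. Theorem 3 of [DHS] bounds the length of chains of factors of such a subshift. The bound obtained there is about $(2K(2K+1)^2)^{4K^3(2K+1)^2}$.

**Corollary 6.** *Let $Z_m\to Z_{m-1}\to\dots\to Z_0$ be non-injective factor maps between infinite minimal subshifts. Then*
$$m+1\le\liminf_{n\to\infty}\frac{p_{Z_m}(n)}{n}.$$
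*In particular, $m\le K-1$ if $Z_m$ is linearly recurrent with constant $K$.*

*Proof.* Write $\alpha(Z)=\liminf p_Z(n)/n$. A factor map $Z_{i+1}\to Z_i$ is a sliding block code of some radius $\rho$. It becomes letter-to-letter when $Z_{i+1}$ is recoded by its blocks of length $2\rho+1$. Lemma 1 and (MH) give
$$p_{Z_{i+1}}(n+2\rho)\ge p_{Z_i}(n)+n\qquad(n\ge1).$$
Thus $\alpha(Z_{i+1})\ge\alpha(Z_i)+1$. Also $\alpha(Z_0)\ge1$ by (MH), and the first claim follows.

Under linear recurrence, every word of length $n$ starts within any $Kn$ consecutive positions of a point of $Z_m$. So $p_{Z_m}(n)\le Kn$. ∎
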